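\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The second term in the Milnor--Tjurina inequality]{The Second Term in the Milnor--Tjurina Inequality for Hypersurface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Zuo found the largest constant $c_n$ such that $\tau\ge c_n\mu$ for all isolated hypersurface singularities in $n$ variables. In characteristic zero we prove that $\tau\ge c_n\mu+\kappa_n\mu/m$, where $m$ is the multiplicity and $\kappa_n>0$. Thus $\tau-c_n\mu$ is at least a constant times $\mu^{1-1/n}$, and this exponent is optimal. We also prove an explicit inequality whose second term is a multiple of the Milnor number of a general hyperplane section, with the optimal coefficient. In positive characteristic we show that the bound of Ma and Zuo is strict for all $n\ge3$, and we prove their conjecture on the $s$-closure of the Jacobian ideal.
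\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, let $R=K[[x_1,\dots,x_n]]$ with $n\ge2$, and let $\mf m$ be its maximal ideal. For $f\in\mf m^2$, write $j(f)$ for the Jacobian ideal and put $tj(f)=(f)+j(f)$. Their colengths are the \emph{Milnor number} $\mu$ and the \emph{Tjurina number} $\tau$. We call $f$ an isolated hypersurface singularity when $\tau<\infty$. In positive characteristic $\mu$ may then be infinite, and one uses the multiplicity $\mu(\OO_f)=e(tj(f))$ instead.

Dimca and Greuel \cite{DG} asked whether $\mu/\tau<4/3$ for complex plane curves. For branches this was proved in \cite{AABM} and \cite{GH}, the latter with a correction term of order $\sqrt\mu$. Almir\'on \cite{Al} proved it for all reduced curves and conjectured $\mu/\tau<3/2$ for surfaces. Ma and Zuo then treated all dimensions. Let $\HH_s=\HH_s(n)$ be the volume of $\{u\in[0,1]^n\mid\sum u_i\le s\}$, and put
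\[
c_n=\HH_{\frac{n+1}2}-\HH_{\frac{n-1}2},\qquad c_n'=\frac n{n+1}\,c_n .
\]
For example, $c_2=\frac34$, $c_3=\frac23$ and $c_2'=c_3'=\frac12$.

\begin{theorem}[{\cite[Theorem 1.4]{MZ}}]\label{MZ}
An isolated hypersurface singularity satisfies $\tau>c_n\mu$ in characteristic zero, and $\tau\ge c_n\mu(\OO_f)$ in positive characteristic.
\end{theorem}

The constant $c_n$ is optimal \cite[Section 5]{MZ}, so the next question is the size of $\tau-c_n\mu$. Let $m$ be the multiplicity of $f$. For $n=3$, the recent Durfee-type inequality $6p_g\le\mu-m+1$ (see the introduction of \cite{LYZ}) and Wahl's bound $\mu-\tau\le2p_g$ \cite{Wa} give $\tau-\frac23\mu\ge\frac13(m-1)$. For every $n$, Hu, Yau, Yu and Zuo \cite{HYYZ} determine the minimum of $\tau$ at fixed multiplicity, a bound which does not grow with $\mu$.

Write $\mu^{(i)}=e(j(f)^{[i]},\mf m^{[n-i]})$ for Teissier's mixed multiplicities. In characteristic zero, $\mu^{(i)}$ is the Milnor number of the restriction of $f$ to a general $i$-plane. Our main result is the following.

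\begin{theorem}\label{main}
Let $f$ be an isolated hypersurface singularity of multiplicity $m$ in characteristic zero.

\textup{(i)} There is a constant $\kappa_n>0$, depending only on $n$, such that
\[
\tau\ \ge\ c_n\mu+\kappa_n\frac\mu m\ \ge\ c_n\mu+\frac{\kappa_n}2\,\mu^{1-\frac1n}.
\]

\textup{(ii)} We have
\[
\tau\ \ge\ c_n\mu+c_n'\Bigl(\mu^{(n-1)}-\tfrac12\mu^{(n-2)}\Bigr).
\]

\textup{(iii)} If $n=2$, then $\tau\ge\frac34\mu+\frac12\sqrt\mu-\frac12$.
\end{theorem}

For surfaces, (ii) reads $\tau\ge\frac23\mu+\frac12\mu^{(2)}-\frac14(m-1)$, where $\mu^{(2)}\ge(m-1)^2$. The next theorem shows that the orders of magnitude in (i), the coefficient of $\mu^{(n-1)}$ in (ii) and the coefficient of $\sqrt\mu$ in (iii) are all optimal.

\begin{theorem}\label{sharp}
In characteristic zero, for each $n\ge2$ and each odd $d\ge3$ there is an isolated hypersurface singularity of multiplicity $d$ such that, as $d\to\infty$,
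\[
\mu^{(i)}=d^i+O(d^{i-1})\quad(0\le i\le n),\qquad \tau=c_n\mu+c_n'd^{n-1}+O(d^{n-2}).
\]
\end{theorem}

In particular, the supremum of $\mu/\tau$ over singularities of multiplicity at most $m$ is $1/c_n-\Theta(1/m)$. Also, the lower limit of $(\tau-c_n\mu)/\mu^{1-1/n}$ as $\mu\to\infty$ lies in $(0,c_n']$, and it equals $c_n'$ for $n=2$. We expect it to equal $c_n'$ for every $n$, but we have not proved this.

In positive characteristic, equality occurs in Theorem \ref{MZ} for $n=2$ \cite[Remark 3.8]{MZ}. For $n\ge3$, Ma and Zuo derived strictness from their Conjecture 3.12, which concerns Taylor's $s$-closure $I^{\mathrm{cl}_s}$ \cite{Ta}. We prove both statements.

\begin{theorem}\label{strict}
Let $f$ be an isolated hypersurface singularity in positive characteristic, with $n\ge3$. Then $\tau>c_n\mu(\OO_f)$. If $f\in\overline{j(f)}$, then $j(f):f\nsubseteq j(f)^{\mathrm{cl}_{(n-1)/2}}$.
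\end{theorem}

We keep the idea of \cite{MZ} of computing $\tau$ through Frobenius powers, where the function $\HH_s$ enters as in \cite{WY,Ta}. We replace the powers of $j(f)$ by larger ideals, constructed with logarithmic vector fields, and estimate their colengths by convex geometry. Section 2 contains these estimates. Theorems \ref{strict}, \ref{main} and \ref{sharp} are proved in Sections 3, 4 and 5 respectively.

\section{Frobenius colengths, mixed multiplicities, and volumes}

Throughout the paper, $\lambda$ denotes length and $t=\frac{n-1}2$. In this section $K$ is algebraically closed.

\subsection{The function $\HH_s$}
We have $\HH_s=\frac1{n!}\sum_{0\le i\le s}(-1)^i\binom ni(s-i)^n$ and $\HH_s+\HH_{n-s}=1$. The first formula gives $n(\HH_s-\HH_{s-1})=s\HH_s'+(n+1-s)\HH'_{s-1}$. Taking $s=t+1$, we get
\begin{equation}\label{Hid}
c_n=1-2\HH_t,\qquad c_n'=\HH'_t=\HH'_{t+1}.
\end{equation}

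\begin{lemma}\label{convex}
Let $\Gamma\subseteq\mathbb R^n_{\ge0}$ be closed and convex, with bounded complement and with $\Gamma+\mathbb R^n_{\ge0}=\Gamma$. Put $V(\Gamma)=n!\vol(\mathbb R^n_{\ge0}\setminus\Gamma)$. Then
\[
\vol([0,1]^n\setminus\Gamma)\le\HH_t+\frac{\HH_t'}{nt^{n-1}}\bigl(V(\Gamma)-t^n\bigr).
\]
\end{lemma}

\begin{proof}
Give the simplex $\Omega=\{w\ge0\mid\sum w_i=1\}$ its uniform probability measure. Put $\rho(w)=1/\max w_i$ and $\Pi=\{\rho>t\}$. We first claim that
\begin{equation}\label{order}
\int_\Pi\varphi\le|\Pi|\int_\Omega\varphi\qquad\text{for every bounded convex }\varphi\text{ on }\Omega.
\end{equation}
Let $T_{ij}$ be the operator which averages over the segments of $\Omega$ parallel to $e_i-e_j$. It preserves convexity, being an average of pullbacks by the linear maps $(w_i,w_j)\mapsto(w_i+w_j)(a,1-a)$, $0\le a\le1$. Each segment meets $\Pi$ in a concentric subsegment, possibly empty, so $\int_\Pi\varphi\le\int_\Pi T_{ij}\varphi$. If $T$ is the mean of the $T_{ij}$, it follows that $\int_\Pi\varphi\le\int_\Pi T^k\varphi$ for all $k$. The $T_{ij}$ are orthogonal projections of $L^2(\Omega)$ whose only common fixed vectors are the constants. By the spectral theorem $T^k\varphi\to\int_\Omega\varphi$, which proves \eqref{order}.

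Let $r(w)=\min\{a\mid aw\in\Gamma\}$. Either $r=0$, or $1/r$ is positive and concave. In both cases $r^n$ is convex. In polar coordinates,
\[
V(\Gamma)=\int_\Omega r^n,\qquad n!\vol([0,1]^n\setminus\Gamma)=\int_\Omega\min(r,\rho)^n,\qquad n!\,\HH_s=\int_\Omega\min(s,\rho)^n.
\]
The last formula gives $|\Pi|=n!\,\HH_t'/(nt^{n-1})$. Now integrate the inequality $\min(r,\rho)^n\le\min(t,\rho)^n+\mathbf 1_\Pi\cdot(r^n-t^n)$ and apply \eqref{order}.
\end{proof}

\subsection{Colengths modulo powers of parameters}
The next proof combines degeneration to monomials, as in \cite{dFEM}, with Newton--Okounkov regions, as in \cite{KK}.

\begin{proposition}\label{colength}
Let $J=(y_1,\dots,y_n)$ be a parameter ideal of colength $e$. Let $(U_l)$ be a descending sequence of ideals of finite colength with $U_lU_{l'}\subseteq U_{l+l'}$, and put $V=\liminf n!\,\lambda(R/U_l)/l^n$. Then
\[
\limsup_{q\to\infty}\frac{\lambda\bigl(R/(U_q+(y_1^q,\dots,y_n^q))\bigr)}{q^n}\le e\HH_t+\frac{\HH_t'}{nt^{n-1}}(V-t^ne).
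\]
\end{proposition}

\begin{proof}
The ring $R$ is free of rank $e$ over $S=K[[y]]$. Order $\mathbb Q^n$ by a linear form with positive, $\mathbb Q$-linearly independent coefficients. Let $\nu$ be the valuation which assigns to an element of $S$ its least exponent. Let $\nu_1,\dots,\nu_r$ be the extensions of $\nu$ to the fraction field of $R$, with value groups $\Lambda_j\subset\mathbb Q^n$. Their residue fields equal $K$, and the indices $d_j=[\Lambda_j:\mathbb Z^n]$ satisfy $\sum d_j\le e$.

Put $\bar\nu=\min_j\nu_j$. If $0\ne g\in R$ has minimal polynomial $X^k+a_1X^{k-1}+\dots+a_k$ over $S$, then $\bar\nu(g)=\min_i\nu(a_i)/i$. Hence $\bar\nu(g)\in\mathbb Q^n_{\ge0}$.

For an ideal $U$, let $\Sigma_j(U)$ be the set of values $\bar\nu(g)$, where $0\ne g\in U$ and $j$ is the first index with $\nu_j(g)=\bar\nu(g)$. The piece of degree $u$ of $\mathrm{gr}_{\bar\nu}U$ embeds in $K^r$, and by echelon form it has dimension $\#\{j\mid u\in\Sigma_j(U)\}$. By Chevalley's lemma, $\bar\nu$ defines the $\mf m$-adic topology. So for $U$ of finite colength,
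\begin{equation}\label{count}
\lambda(R/U)=\sum_j\#\bigl(\Sigma_j(R)\setminus\Sigma_j(U)\bigr).
\end{equation}
We have $\Sigma_j(U)+\Sigma_j(U')\subseteq\Sigma_j(UU')$, and $\Sigma_j(U)+\nu(s)\subseteq\Sigma_j(sU)$ for $0\ne s\in S$. By weak approximation and clearing denominators, $\Sigma_j(R)$ meets every coset of $\mathbb Z^n$ in $\Lambda_j$. Hence it contains $\Lambda_j\cap(u_0+\mathbb R^n_{\ge0})$ for some $u_0$.

Let $\Gamma_j$ be the closure of $\bigcup_l\Sigma_j(U_l)/l$. The properties above, and the fact that $U_1$ contains a power of each $y_i$, show that $\Gamma_j$ satisfies the hypotheses of Lemma \ref{convex}. Since $\Sigma_j(U_l)\subseteq l\Gamma_j$, formula \eqref{count} gives $\sum d_jV(\Gamma_j)\le V$.

On the other hand, $\Sigma_j(U_q+(y_1^q,\dots,y_n^q))$ contains every point of $\Lambda_j$ which is coordinatewise at least $u_0+qe_i$ for some $i$, or at least $u_0+\lceil q/l\rceil v$ for some $v\in\Sigma_j(U_l)$. The open sets $v/l+\mathbb R^n_{>0}$ cover the interior of $\Gamma_j$. By \eqref{count}, the upper limit in the statement is therefore at most $\sum d_j\vol([0,1]^n\setminus\Gamma_j)$. Apply Lemma \ref{convex} to each term. Finally use $\sum d_j\le e$ and $\HH_t-t\HH_t'/n\ge0$; the latter is the case $\Gamma=\mathbb R^n_{\ge0}$ of that lemma.
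\end{proof}

\subsection{Volumes of exceptional divisors}
A \emph{model} is the normalized blow-up $Y$ of an $\mf m$-primary ideal. A \emph{divisor} on $Y$ means a $\mathbb Q$-Cartier $\mathbb Q$-divisor supported on the closed fibre, whose components we denote by $E$. If $\mf a$ has finite colength and $\mf a\OO_Y$ is invertible, we write $\mf a\OO_Y=\OO_Y(-[\mf a])$. Nonnegative rational combinations of such divisors $[\mf a]$ are called \emph{positive}. Put
\[
(G_1\cdots G_n)=\sum_E\ord_E(G_1)\,\bigl((-G_2)|_E\cdots(-G_n)|_E\bigr).
\]
This form is symmetric, and $([\mf a_1]\cdots[\mf a_n])$ is the mixed multiplicity of the $\mf a_i$ (see \cite{Ra,BdFF}). Only the Rees valuations of $\mf a$ contribute to $(G\cdot[\mf a]^{n-1})$. If $D,M_2,\dots,M_n$ are positive, $0\le Z\le a_1D$ and $M_i\le a_iD$, then replacing one factor at a time gives
\begin{equation}\label{mono}
0\le(Z\cdot M_2\cdots M_n)\le a_1\cdots a_n(D^n).
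\end{equation}
Finally, put
\[
I(G)=\{g\in R\mid\ord_Eg\ge\ord_EG\text{ for all }E\},\qquad\vol(G)=\liminf_{l\to\infty}\frac{n!\,\lambda(R/I(lG))}{l^n}.
\]
The volume is homogeneous of degree $n$, since the ideals $I(lG)$ descend. The next lemma is a local form of Siu's inequality. Its proof follows the algebraic approach to the Morse inequalities, cf.\ \cite{An}.

\begin{lemma}\label{siu}
Let $P,M,N$ be positive, let $G=M-N$, and suppose that $\Delta=P-G\ge0$. Put $M_s=(1-s)P+sM$. Then
\[
\vol(G)\le(P^n)-n\int_0^1\bigl(\Delta\cdot M_s^{n-2}\cdot(M_s-(n-1)sN)\bigr)\,ds .
\]
\end{lemma}

\begin{proof}
By continuity we may enlarge $P$ slightly so that $-P$ is ample. After scaling, $\OO(-P)$, $\OO(-M)$ and $\OO(-N)$ are globally generated line bundles. Regard $\Delta$ as a projective scheme of dimension $n-1$, and write $\chi_1=h^0-h^1$. An exact sequence $0\to\mathcal F'\to\mathcal F\to\mathcal F''\to0$ gives
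\begin{equation}\label{chi}
\chi_1(\mathcal F)\ge\chi_1(\mathcal F')+\chi_1(\mathcal F''),\qquad\chi_1(\mathcal F')\ge\chi_1(\mathcal F)-h^0(\mathcal F'').
\end{equation}
Put $\mathcal L_j=\OO_\Delta(-(l-j)P-jM)$. The sheaf $\OO(-lG)/\OO(-lP)$ has a filtration with quotients $\mathcal L_j(jN)$, $1\le j\le l$. For $l\gg0$ we have $H^1(Y,\OO(-lP))=0$, so
\begin{equation}\label{layers}
\lambda\bigl(I(lG)/I(lP)\bigr)\ge\sum_{j=1}^l\chi_1(\mathcal L_j(jN)).
\end{equation}

Let $H\subset\Delta$ be the zero scheme of a general section of $\OO_\Delta(-N)$. By Fujita's theorem \cite{Fu}, there is a very ample $\mathcal A$ on $\Delta$ such that none of the $\mathcal L_j\otimes\mathcal A$ has higher cohomology on $\Delta$ or on $H$. General sections give inclusions $\mathcal L_j(jN)\subseteq\mathcal L_j\subseteq\mathcal L_j\otimes\mathcal A$. The second cokernel has $h^0=O(l^{n-2})$. The first has a filtration with the $j$ quotients $\mathcal L_j(iN)|_H$, $0\le i<j$, each of which embeds in $(\mathcal L_j\otimes\mathcal A)|_H$. By \eqref{chi} and Riemann--Roch, with $s=j/l$ and uniformly in $j$,
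\[
\chi_1(\mathcal L_j(jN))\ge\frac{l^{n-1}}{(n-1)!}\Bigl((\Delta\cdot M_s^{n-1})-(n-1)s\,(\Delta\cdot M_s^{n-2}\cdot N)\Bigr)-O(l^{n-2}).
\]
Insert this in \eqref{layers} and use $\lambda(R/I(lP))=(P^n)l^n/n!+O(l^{n-1})$.
\end{proof}

\section{Milnor and Tjurina numbers in positive characteristic}

In this section $\operatorname{char}K=p>0$, and $q$ runs through the powers of $p$. Let $J=(y_1,\dots,y_n)$ be any parameter ideal and let $f\in\mf m$. Write $\mu=\lambda(R/J)$ and $\tau=\lambda(R/(J,f))$. The ring $A=R/J^{[q]}$ is Artinian Gorenstein. By flatness of Frobenius,
\begin{equation}\label{flat}
\lambda(A)=\mu q^n,\qquad\lambda(f^qA)=(\mu-\tau)q^n,\qquad0:_Af^q=(J:f)^{[q]}A.
\end{equation}

\subsection{A bound in terms of volumes}

\begin{proposition}\label{key}
Assume that $K$ is algebraically closed. Let $\mathcal T\subseteq R^n$ be a submodule such that $\mf b=\{\sum\theta_iy_i\mid\theta\in\mathcal T\}$ is $\mf m$-primary. Let $\mf e$ be the ideal generated by the determinants of $n$-tuples in $\mathcal T$. Let $G$ be a divisor on a model where $\mf b$ is invertible, and suppose that
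\begin{equation}\label{cond}
(n-1)\ord_EG\ge n\ord_E\mf b-\ord_E\mf e-\ord_Ef\qquad\text{for all }E.
\end{equation}
Then
\[
\tau\ge c_n\mu+\frac{n-1}n\,c_n'\bigl(\mu-\vol(G)\bigr).
\]
\end{proposition}

\begin{proof}
Choose an $n\times n$ matrix $\Theta$ with rows in $\mathcal T$ such that the entries of $\Theta y$ generate a reduction $J'$ of $\mf b$. The transformation law for regular sequences gives $J':\det\Theta=J$. Put $U_l=I(ltG)$. By \eqref{cond} and the Brian\c con--Skoda theorem \cite[Chapter 13]{HS},
\[
(f\det\Theta)^qU_q^2\subseteq\overline{\mf b^{nq}}=\overline{(J'^{[q]})^n}\subseteq J'^{[q]}.
\]
By flatness, $f^qU_q^2\subseteq J^{[q]}$. Gorenstein duality now gives $\lambda(f^qU_qA)\le\lambda(0:_AU_q)=\lambda(A/U_qA)$. Therefore
\[
(\mu-\tau)q^n=\lambda(f^qA)\le\lambda(A/U_qA)+\lambda(f^qU_qA)\le2\lambda(A/U_qA).
\]
Apply Proposition \ref{colength} with $V=t^n\vol(G)$, and use \eqref{Hid}.
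\end{proof}

\subsection{Strictness of the bound}
For ideals $I,I'$ of finite colength, the limit
\[
h_s(I,I')=\lim_{q\to\infty}q^{-n}\lambda\bigl(R/(I^{\lceil sq\rceil}+I'^{[q]})\bigr)
\]
exists by \cite[Theorem 2.1]{Ta}.

\begin{proposition}\label{gap}
If $n\ge3$ and $f\in\overline J$, then $\tau-c_n\mu\ge h_t(J,J)-h_t(J,J:f)>0$.
\end{proposition}

\begin{proof}
Choose $r_0$ with $f^q\in J^{q-r_0}$ for all large $q$. Put $F^i=J^iA$, $u=\lceil tq\rceil+r_0$ and $\mathcal K=0:_Af^q$. Then $f^qF^{2u}=0$. The ring $A$ is free of rank $\mu$ over $K[y]/(y_1^q,\dots,y_n^q)$, so $\lambda(A/F^i)=\mu\HH_{i/q}\,q^n+o(q^n)$. For $0\le i\le2u$, set
\[
\mf n_i=0:_Af^qF^{2u-i},\qquad a_i=\lambda(\mf n_i/F^i),\qquad b_i=\lambda\bigl((\mathcal K+F^i)/F^i\bigr).
\]
By \eqref{flat}, $b_u/q^n$ tends to $\gamma=h_t(J,J)-h_t(J,J:f)$. We have $\lambda(f^qF^i)=\lambda(F^i)-\tau q^n+b_i$, and duality gives $\lambda(\mf n_i)=\lambda(A)-\lambda(f^qF^{2u-i})$. Hence
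\begin{equation}\label{ab}
a_i+b_{2u-i}=(\tau-\mu)q^n+\lambda(A/F^i)+\lambda(A/F^{2u-i}).
\end{equation}
Taking $i=u$ gives $\tau-c_n\mu\ge\gamma$.

Next we show that $a_i\le a_{i+1}$ for $i<u$ and $q\gg0$. Take a basis $\epsilon_1,\dots,\epsilon_\mu$ of $R$ over $K[[y]]$. Order the $K$-basis $\epsilon_ly^\alpha$ of $A$ first by the degree $|\alpha|$, then lexicographically in $\alpha$, then by $l$. Call the least term of an element its leading term. Then $a_i$ is the number of leading terms of $\mf n_i$ of degree less than $i$. Since $J\mf n_i\subseteq\mf n_{i+1}$, every nonzero product of such a term with a variable $y_k$ is a leading term of $\mf n_{i+1}$. The poset $\{0,\dots,q-1\}^n$ has a symmetric chain decomposition \cite{BTK}, and $u<n(q-1)/2$. Moving one step up along the chains therefore gives an injection, which proves $a_i\le a_{i+1}$.

Fix a small $\sigma>0$ and put $j=\lfloor\sigma q\rfloor$. Subtracting \eqref{ab} for $i=u$ from \eqref{ab} for $i=u-j$, we obtain
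\begin{equation}\label{low}
b_{u+j}\ge\mu(\HH_{t+\sigma}+\HH_{t-\sigma}-2\HH_t)q^n+o(q^n).
\end{equation}
Suppose that $\gamma=0$, and let $J:f$ have $r$ generators. The ideal $F^u:_A\mathcal K$ has colength at most $rb_u=o(q^n)$. It thus contains a nonzero polynomial $c\in K[y]$ of degree $o(q)$. Passing to the leading monomial of $c$ shows that $\lambda(A/cA)=o(q^n)$. The module $(\mathcal K+F^{u+j})/F^{u+j}$ has $r$ generators and is killed by $cF^j$. Hence
\[
b_{u+j}\le r\bigl(\lambda(A/cA)+\lambda(A/F^j)\bigr)=r\mu\sigma^nq^n/n!+o(q^n).
\]
Compare this with \eqref{low} and let $\sigma\to0$. Since $n\ge3$, we get $\HH_t''\le0$. But $\HH_t''(n)=\HH'_t(n-1)-\HH'_{t-1}(n-1)>0$, because $\HH'_s(n-1)$ has its unique maximum at $s=t$ (see the proof of \cite[Theorem 3.5]{MZ}). So $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
For the inequality, we may extend $K$ and multiply $f$ by a unit so that $f\in\overline{j(f)}$ and $\mu(\OO_f)=\mu$. This is due to Hefez, Rodrigues and Salom\~ao; see \cite[Proposition 3.2]{MZ}. Then apply Proposition \ref{gap} with $J=j(f)$.

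For the second assertion, suppose that $\mf k=J:f$ lies in $J^{\mathrm{cl}_t}$. Then $h_t(J,J)=h_t(\mf k,\mf k)$ by \cite[Theorem 4.6]{Ta}. Since $h_t(\mf k,\mf k)\le h_t(J,\mf k)$, this contradicts Proposition \ref{gap}.
\end{proof}

\section{The second term in characteristic zero}

\subsection{Reduction modulo $p$}
Let $\mf a_j$ be the ideal generated by the derivatives of $f$ of orders $1,\dots,j$. Thus $\mf a_1=j(f)$ and $\mf a_m=R$.

Truncating $f$ in high degree changes neither $j(f)$ nor $tj(f)$, by Nakayama's lemma. So we may take $f$ to be a polynomial. Near the origin, choose a projective log resolution of $f\cdot\mf m\mf a_1\cdots\mf a_m$ which is an isomorphism away from the origin. Spread these data out over a finitely generated $\mathbb Z$-algebra. On a general geometric fibre of positive characteristic, $m$ and $\tau$ are unchanged, and so are the intersection numbers $\mu^{(i)}$.

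In proving Theorem \ref{main}, we may therefore assume that $K$ is algebraically closed of characteristic $p>m$, that $\mu<\infty$, and that there is such a resolution $Y_0$ on which all multiplicities of $f$ are prime to $p$. We put $y_i=\partial f/\partial x_i$ and $J=j(f)$.

\begin{lemma}\label{euler}
For every valuation ring $V$ dominating $R$, there is a vector $\xi\in\mf mV^n$ such that $\xi\cdot\nabla f=f$, and $\xi\cdot\nabla g\in\mf a_jV$ for every derivative $g$ of $f$ of order $j$, $1\le j\le m$.
\end{lemma}

\begin{proof}
Take a closed point in the closure of the centre of $V$ on $Y_0$. Choose coordinates $z_1,\dots,z_n$ there, adapted to the normal crossings divisor, with $z_1=0$ exceptional. The derivation $\partial=z_1\partial/\partial z_1$ preserves the pullbacks of $\mf m$ and $\mf a_j$, since these are generated by monomials. Moreover $\partial f/f$ is a unit, because the order of $f$ along $z_1=0$ is prime to $p$. Take $\xi_i=(f/\partial f)\,\partial x_i$.
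\end{proof}

\subsection{The bound by hyperplane sections}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Put $D=[J]$, $N=[\mf m]/(n-1)$ and $G=D-N$. Lemma \ref{euler} gives $\ord_Ef\ge\ord_E(\mf mJ)$, so \eqref{cond} holds for $\mathcal T=R^n$. Lemma \ref{siu}, with $P=M=D$, gives
\[
\vol(G)\le\mu-\frac n{n-1}\Bigl(\mu^{(n-1)}-\tfrac12\mu^{(n-2)}\Bigr).
\]
Now apply Proposition \ref{key}.
\end{proof}

\subsection{The bound by the multiplicity}
The number $\mu^{(n-1)}$ can be much smaller than $\mu/m$. So for (i) we use the higher derivatives of $f$ to construct a different module $\mathcal T$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
The second inequality follows from $\mu\ge(m-1)^n\ge(m/2)^n$. For the first, let $0<\delta<1$ be a constant to be chosen later. Take $\sigma\in\mathbb Z[1/p]$ with $\delta/2\le m\sigma\le\delta$. For a suitable power $q_0$ of $p$, the power series ring $R'=R^{1/q_0}$ contains the ideal $\mf s=(y_1^\sigma,\dots,y_n^\sigma)$. We extend all ideals to $R'$ and work there, derivatives being taken in $R$. This multiplies the colengths $\mu$ and $\tau$ by the same factor, which does not affect the assertion.

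\smallskip
\noindent\textbf{I. A vector $\omega$.} Put $\mf c=\sum_{j=1}^m\mf s^{j-1}\mf a_j$, so that $\mf c\supseteq\mf s^{m-1}$. Consider the finitely many vectors $h\nabla g$, where $2\le j\le m$, $h$ is a monomial generator of $\mf s^{j-1}$, and $g$ is a derivative of $f$ of order $j-1$. Their entries lie in $\mf c$.

Let $v$ be a Rees valuation of $JR'$, and choose $j$ with $v(\mf c)=v(\mf s^{j-1}\mf a_j)$. Since $v(\mf c)<v(J)$, we have $j\ge2$, and then $v(\mf a_{j-1})\ge v(\mf s\mf a_j)>v(\mf a_j)$. So $v(\mf a_j)$ is attained by a derivative of order exactly $j$. Thus one of our vectors has an entry of value $v(\mf c)$.

Let $\omega$ be a general $K$-linear combination of these vectors. Then
\begin{equation}\label{rees}
\min_iv(\omega_i)=v(\mf c)\qquad\text{for all Rees valuations $v$ of $JR'$.}
\end{equation}
If $V$ dominates $R'$ and $\xi$ is as in Lemma \ref{euler}, then $\xi\cdot h\nabla g\in\mf s^{j-1}\mf a_{j-1}V$. Hence
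\begin{equation}\label{small}
\xi\cdot\omega\in\mf s\mf cV.
\end{equation}

\smallskip
\noindent\textbf{II. The divisor $G$.} Let $\mathcal T$ be generated by $\mf s\mf c(R')^n$ and the vectors $\omega_je_i-\omega_ie_j$. Then
\[
\mf b=(\omega_jy_i-\omega_iy_j)_{i,j}+\mf s\mf cJ.
\]
Put $\mf w=(\omega_1,\dots,\omega_n)+\mf s\mf c$. On a model where $J,\mf s,\mf c,\mf w,\mf b$ are invertible, set
\[
D=[J],\quad C=[\mf s\mf c],\quad N=[\mf w],\quad B=[\mf b],\quad b=B-N,\quad\alpha=C-N,\quad\beta=b-D.
\]
The inclusions $\mf s^m\subseteq\mf s\mf c\subseteq\mf w\subseteq\mf c$ and $\mf s\mf cJ\subseteq\mf b\subseteq\mf wJ$ give
\begin{equation}\label{sizes}
0\le\beta\le\alpha\le\sigma D,\qquad N\le C\le\delta D,\qquad B\le(1+\delta)D.
\end{equation}

The vectors $\omega_je_i-\omega_ie_j$ span a space of dimension $n-1$, so $\mf e\subseteq\mf w^{n-1}\mf s\mf c$. Now take $V=\OO_{Y,E}$. By Lemma \ref{euler} we have $f\in JV$, and by \eqref{small},
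\[
\omega_jf=\sum_i\xi_i(\omega_jy_i-\omega_iy_j)+y_j(\xi\cdot\omega)\in\mf bV.
\]
Thus $\mf wf\subseteq\mf bV$. We have shown that $\ord_E\mf e\ge\ord_E(nN+\alpha)$ and $\ord_Ef\ge\ord_Eb$. So \eqref{cond} holds for
\[
G=b-\frac\alpha{n-1}.
\]

\smallskip
\noindent\textbf{III. The volume of $G$.} We write $\approx$ for equality up to an error $O(\sigma\delta\mu)$, with an implied constant depending only on $n$. By \eqref{mono} and \eqref{sizes}, an intersection number of the divisors above is $\approx0$ if one factor lies between $0$ and $2\sigma D$ and another factor is $N$, $C$ or $\alpha=C-N$.

By \eqref{rees}, $(\alpha\cdot D^{n-1})=\sigma\mu$. Since $b=D+\beta$, it follows that $(\alpha\cdot b^{n-1})\approx\sigma\mu$. Hence
\begin{equation}\label{Gn}
(G^n)\approx(b^n)-\frac n{n-1}\sigma\mu.
\end{equation}

Let $E$ be a component of $\beta$. It is also a component of $\alpha$, so the $\omega_i$ generate $\OO_E(-N)$. The $y_i$ generate $\OO_E(-D)$, and the sections $\omega_jy_i-\omega_iy_j$ of $\OO(-N-D)$ vanish on $E$. Thus $\omega$ and $y$ define the same morphism $E\to\mathbb P^{n-1}$, and $\OO_E(-D)\cong\OO_E(-N)$. We may therefore replace $D$ by $N$ in any product containing $\beta$. This gives
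\[
(b^n)-\mu=\sum_{j=0}^{n-1}(\beta\cdot b^j\cdot D^{n-1-j})=\sum_{j=0}^{n-1}(\beta\cdot b^j\cdot N^{n-1-j})\approx(\beta\cdot B^{n-1})\le\sigma(1+\delta)^{n-1}\mu .
\]
Together with \eqref{Gn}, this shows that $(G^n)\le\mu-\frac{\sigma\mu}{n-1}+O(\sigma\delta\mu)$.

Write $G=B-N'$, where $N'=((n-2)N+C)/(n-1)$ is positive. Apply Lemma \ref{siu} to this decomposition with $P=(1+\sigma)D$. Here $0\le\Delta\le2\sigma D$. We have
\[
(G^n)=(P^n)-n\int_0^1\bigl(\Delta\cdot(M_s-sN')^{n-1}\bigr)\,ds,
\]
and this differs from the bound in the lemma only by terms containing both $\Delta$ and $N'$. Consequently
\[
\vol(G)\le\mu-\frac{\sigma\mu}{n-1}+O(\sigma\delta\mu).
\]
Choose $\delta$, depending only on $n$, so that the error is at most $\frac{\sigma\mu}{2(n-1)}$. Proposition \ref{key} then gives
\[
\tau-c_n\mu\ge\frac{c_n'}{2n}\,\sigma\mu\ge\frac{c_n'\delta}{4n}\cdot\frac\mu m.\qedhere
\]
\end{proof}

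\subsection{Plane curves}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Blow up the origin, and then blow up points until the total transform of $f$ first has normal crossings. The resulting model $Y$ is dominated by $Y_0$, so the multiplicities of $f$ on $Y$ are prime to $p$. Let $Z$ be the reduced exceptional divisor, $F$ the exceptional part of the divisor of $f$, and $W=K_{Y/R}+Z$.

Choose a divisor $L$ such that $T_Y(-\log Z)(-L)$ is globally generated, and let $\mathcal T\subseteq R^2$ be its module of sections. A computation in local coordinates gives $[\mf b]=F+L$ and $[\mf e]=W+2L$. So \eqref{cond} holds for $G=F-W$. Using large multiples of an anti-ample divisor, we can apply Lemma \ref{siu} to any divisor, and for $n=2$ it says that $\vol(G)\le(G^2)$. Hence
\begin{equation}\label{curve}
\tau\ge\tfrac34\mu+\tfrac14\bigl(\mu-(G^2)\bigr).
\end{equation}

For each centre $a$ of a blow-up, let $e_a\ge1$ be the multiplicity of the strict transform at $a$. Let $k_a\in\{0,1,2\}$ be the number of exceptional curves through $a$. As usual, $a$ is \emph{free} if $k_a=1$ and \emph{satellite} if $k_a=2$. The total transforms $\mathcal E_a$ of the exceptional curves are orthonormal, and
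\[
F=\sum e_a\mathcal E_a,\qquad Z=\sum(1-k_a)\mathcal E_a,\qquad W=\sum(2-k_a)\mathcal E_a.
\]
The number of branches is $r=\sum(1-k_a)e_a$. Milnor's formula $\mu=\sum e_a(e_a-1)-r+1$ is inherited from characteristic zero. Put $S=\sum_{a\text{ free}}(e_a-1)$. Then
\begin{equation}\label{S}
\mu-(G^2)=1+\sum_a(2-k_a)(e_a-2+k_a)=2m-3+S.
\end{equation}

For a centre $a$ other than the origin, let $\mathcal S_a$ consist of $a$ and the centres reached from $a$ through satellite points only. Put $Q_a=\sum_{a'\in\mathcal S_a}e_{a'}^2$.

Suppose that $a$ is satellite and that the strict transform meets the two exceptional curves at $a$ with multiplicities $i,i'$. We claim that $Q_a\le ii'$. After blowing up $a$, the corresponding pairs at the two new crossings are $(i-e_a,j)$ and $(i'-e_a,j')$, with $j+j'\le e_a$. By induction,
\[
Q_a\le e_a^2+(i-e_a)j+(i'-e_a)j'\le e_a\max(i,i')\le ii'.
\]
Now let $a$ be free. The strict transform meets the exceptional curve at $a$ with some multiplicity $i\le m$. The same computation gives $Q_a\le e_a^2+(i-e_a)e_a=e_ai$, while Noether's formula gives $\sum_{a'\in\mathcal S_a}e_{a'}\ge i$. Therefore $\sum_{a'\in\mathcal S_a}e_{a'}(e_{a'}-1)\le m(e_a-1)$.

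The sets $\mathcal S_a$ with $a$ free partition the centres other than the origin. Hence $\mu\le m(m-1+S)$, and so $2\sqrt\mu\le2m-1+S$. Combine this with \eqref{curve} and \eqref{S}.
\end{proof}

\section{Singularities with the smallest second term}

The examples in \cite{MZ,HYYZ} are deformations of Fermat polynomials. We use slightly unequal exponents, which allows a perturbation of weight $1+O(d^{-2})$. As in \cite{HYYZ}, the rank computation uses the $\mf{sl}_2$ argument behind Stanley's strong Lefschetz theorem \cite{St}.

\begin{proof}[Proof of Theorem \ref{sharp}]
\textbf{I.} Write $d=2k-1$ and $r=\lfloor n/2\rfloor$. Use variables $u_1,v_1,\dots,u_r,v_r$, together with $z$ if $n$ is odd. If $n$ is even, set $z=0$. Put
\[
f_0=\sum_{j=1}^r(u_j^d+v_j^{d+2})+z^{d+1},\qquad Q=\sum_{j=1}^ru_jv_j,\qquad f_s=f_0+s\sum_{i=1}^k\frac1i\binom kiQ^iz^{2k-2i}.
\]
Give $u_j,v_j,z$ the weights $\frac1d,\frac1{d+2},\frac1{d+1}$. Then $Q^iz^{2k-2i}$ has weight $1+i\varepsilon$, where $\varepsilon=\frac1d+\frac1{d+2}-\frac2{d+1}>0$. So $f_s$ is semi-quasihomogeneous of multiplicity $d$, and $\mu=(d^2-1)^rd^{n-2r}$. Teissier's inequalities $(d-1)^i\le\mu^{(i)}\le\mu^{i/n}$ \cite{Te} give $\mu^{(i)}=d^i+O(d^{i-1})$.

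If $\xi$ is the weighted Euler field, then $\xi f_s-f_s=s\varepsilon\bigl((Q+z^2)^k-z^{2k}\bigr)$. For $s\ne0$, the ideal $tj(f_s)$ is thus generated by $j(f_s)$ and $(Q+z^2)^k-z^{2k}$. Semicontinuity at $s=0$ shows that, for general $s$,
\[
\tau(f_s)\le\ell:=\lambda\bigl(R/(j(f_0),(Q+z^2)^k)\bigr).
\]

\smallskip
\noindent\textbf{II.} The algebra $R/j(f_0)$ is the tensor product of the algebras $K[u_j,v_j]/(u_j^{d-1},v_j^{d+1})$ and, for odd $n$, of $K[z]/(z^d)$. Make each factor an $\mf{sl}_2$-module with raising operator $u_jv_j$, respectively $z^2$. Then $Q+z^2$ is the raising operator of the product. On an irreducible module, the cokernel of the $k$-th power of the raising operator has dimension equal to the number of weights in $(-k,k]$. So $\ell$ is the number of weights of $R/j(f_0)$ in this interval.

Put $\chi=\sum_{|i|<k}T^i$. The Jordan blocks of $z^2$ have sizes $k$ and $k-1$, so the character of $K[z]/(z^d)$ is $\chi$. The blocks of $u_jv_j$ have sizes $1,\dots,d-2$ twice each and $d-1$ three times. The corresponding character is $\chi^2-\rho$, where $\rho=\sum_{|i|<d}(-T)^i$. Any sum of consecutive coefficients of $\rho$ has absolute value at most $1$. Hence replacing the factors $\chi^2-\rho$ by $\chi^2$, one at a time, changes the count by $O(d^{n-2})$. Writing $[T^i]$ for a coefficient, we get
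\[
\ell=[T^0]\chi^{n+1}+[T^k]\chi^n+O(d^{n-2}).
\]

\smallskip
\noindent\textbf{III.} For large $d$, inclusion--exclusion gives
\[
[T^0]\chi^{n+1}=\sum_{0\le i<t+1}(-1)^i\binom{n+1}i\binom{(t+1-i)d+t}n=c_nd^n+O(d^{n-2}),
\]
because $\binom{x+t}n=x^n/n!+O(x^{n-2})$. In the same way, $[T^k]\chi^n=\HH'_{t+1}d^{n-1}+O(d^{n-2})$. Since $\mu=d^n+O(d^{n-2})$, it follows from \eqref{Hid} that
\[
\tau(f_s)\le c_n\mu+c_n'd^{n-1}+O(d^{n-2}).
\]
Theorem \ref{main}(ii) gives the opposite inequality.
\end{proof}

\end{document}
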